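\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\fin}{\hfill$\bullet$\medskip}

\title{\bf Avalanche exponents for the mean-field elastoplastic model with Cauchy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study avalanches in the mean-field model of amorphous plasticity of Lin and Wyart, in which $N$ sites receive stress kicks with a Cauchy tail. The density of sites at distance $x$ from yielding is known to vanish like $x^\theta$, but the statistics of the avalanches had not been derived. We prove that, under quasistatic loading, the size exponent is $3/2$ and the largest avalanches have size $N^{2\theta/(1+2\theta)+o(1)}$. The first value confirms a conjecture of Lin and Wyart. The second contradicts the standard scaling relation of the yielding transition. Both follow from an estimate on the empirical distribution of the sites that holds at all scales near the threshold.
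\end{abstract}

\section{Introduction}
Our aim is to determine the sizes of avalanches in the mean-field model of plastic flow introduced by Lema\^itre--Caroli \cite{LC} and Lin--Wyart \cite{LW1,LW2}. Fix $A,R>0$, and let $Z$ be the symmetric pure jump L\'evy process with L\'evy measure
$$
\nu(d\xi)=A\,\xi^{-2}\,\one_{|\xi|<R}\,d\xi .
$$
The system consists of $N$ numbers $x_1,\dots,x_N$, the distances of the sites to their yield stress. A site is \emph{unstable} if $x_i\le0$. Each step $l=0,1,2,\dots$ has three parts.
\begin{itemize}
\item \emph{Loading.} If no site is unstable, $x_{\min}=\min_i x_i$ is subtracted from every $x_i$.
\item \emph{Yielding.} An unstable site, chosen uniformly, is reset to $1$.
\item \emph{Kicks.} Independent copies of $Z_{1/N}$ are added to all the $x_i$.
\end{itemize}
An \emph{avalanche} begins at each loading, and its size $S$ is the number of steps until the next loading.

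This is the model of \cite{LW2} with the physical noise index $\mu=1$, driven by the extremal dynamics of \cite{LW1}. The uniform choice corresponds to unstable sites yielding at a finite rate, so a kick may stabilize a site before it yields. We have made two small changes. The kick density $A/(N\xi^2)$ is rounded off at $|\xi|\sim1/N$ instead of being cut, and the site just reset is also kicked.

The steady state for $N=\infty$ was described in \cite{LW1}. For $v>0$, kill the process $1+Z_t-vt$ when it enters $(-\infty,0]$. Its mean lifetime is continuous and strictly decreasing in $v$, and lies in $[1/v,(1+R)/v]$ by Wald's identity. From now on, $v$ is the value for which this mean is $1$. The occupation density $P$ of the killed process is then a probability density, and it is the steady state. It has a \emph{pseudogap}:
\begin{equation}\label{theta}
P(x)\sim c_0x^\theta\quad\text{as }x\to0^+,\qquad
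\theta=\frac1\pi\arctan\frac{\pi A}{v}\in\Big(0,\frac12\Big).
\end{equation}

For finite $N$, one expects the sizes to have a distribution $S^{-\tau}$ up to a cutoff $N^{\varphi}$. Lin and Wyart \cite[Section VIII]{LW2} measured $\tau\approx1.45$, suggested the value $3/2$, and left its derivation open. Parley and Sollich \cite[Section VII]{PS} later raised the avalanche behaviour for $\mu=1$ as an important open question. The value $3/2$ is not automatic. In the H\'ebraud--Lequeux model \cite{HL}, where the kicks are Gaussian, simulations and a heuristic random walk argument of Jagla \cite{J} give an exponent close to $1$ under the same loading.

For the cutoff, the usual prediction is the scaling relation of Lin--Lerner--Rosso--Wyart \cite{LLRW}:
\begin{equation}\label{rel}
\tau=2-\frac{\theta}{(1+\theta)\varphi}.
\end{equation}
Their argument runs as follows. The least of $N$ independent samples of $P$ has order $N^{-1/(1+\theta)}$. If this is the mean loading, stress balance gives a mean size $N^{\theta/(1+\theta)}$, which must equal $N^{\varphi(2-\tau)}$. With $\tau=3/2$ one gets $\varphi=2\theta/(1+\theta)$. The weak point is independence. Simulations \cite{TVM,FJ,KRR} show that $x_{\min}$ is affected by a size-dependent plateau of the density near $x=0$.

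What is needed, then, is control of the actual configuration near the threshold. Set
\begin{equation}\label{phi}
\varphi=\frac{2\theta}{1+2\theta},\qquad U(x)=\int_0^{x_+}P .
\end{equation}
\emph{Throughout, the $x_i$ are initially independent with density $P$, and $T>0$ is fixed.} An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-K})$ for every $K$. Our basic estimate is the following.

\begin{theorem}\label{t1}
Let $Q_l(x)$ be the fraction of sites with $x_i\le x$ just after the yielding of step $l$. For every $\e>0$, w.o.p., at every step $l\le TN$ there are at most $N^{\varphi/2+\e}$ unstable sites, and
$$
|Q_l(x)-Q_l(0)-U(x)|\le N^\e\big(N^{-\varphi/2}|x|+N^{-1}\big)\qquad\text{for all }x\in\RR .
$$
\end{theorem}

The error is linear in $|x|$, so it can be integrated against the law of the kicks at the cost of a logarithm. This reduces an avalanche to a scalar random walk with drift at most $N^{-\varphi/2+o(1)}$, and leads to our main result.

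\begin{theorem}\label{t2}
Let $\mathcal N(k)$ be the number of avalanches of size at least $k$ that begin at a step $l\le TN$. For all $A,R,T,\e>0$, the following hold w.o.p.
\begin{itemize}
\item For $1\le k\le N^{\varphi-\e}$, we have
$N^{1-\varphi/2-\e}\,k^{-1/2}\le\mathcal N(k)\le N^{1-\varphi/2+\e}\,k^{-1/2}$.
\item For $k\ge N^{\varphi+\e}$, we have $\mathcal N(k)=0$.
\item The average of $x_{\min}$ over these avalanches lies between $N^{-\frac{1+\theta}{1+2\theta}-\e}$ and $N^{-\frac{1+\theta}{1+2\theta}+\e}$.
\end{itemize}
\end{theorem}

Thus $\tau=3/2$, and the cutoff exponent is \eqref{phi}. The relation \eqref{rel}, with $\theta$ the pseudogap exponent, fails for all values of the parameters, because the mean loading is much smaller than $N^{-1/(1+\theta)}$. We have not found \eqref{phi} in the literature, even as a prediction. It can be guessed as follows. When the loading is suspended for $Nt$ steps, the number of sites reaching the threshold falls short of $Nt$ by an amount of order $Nt^{1+\theta}$. This exceeds the fluctuation $\sqrt{Nt}$ once $Nt\gg N^\varphi$.

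The theorem has the following limits.
\begin{itemize}
\item It identifies exponents, not constants or the shape of the cutoff.
\item It starts from the steady state of the infinite system and lets $N\to\infty$ at an arbitrary fixed strain $T$. We do not study the invariant measure for fixed $N$.
\item It concerns the index $\mu=1$ and a one-sided threshold.
\end{itemize}

Section 2 contains estimates on the killed process and on fluctuations. In Section 3 we estimate the distribution of the sites for as long as few of them are unstable. Section 4 shows that this remains the case, which proves Theorem \ref{t1}. Section 5 contains the proof of Theorem \ref{t2}.

\section{Preliminary material}
Constants $c,C>0$ may depend on $A,R,T$, and $N$ is large. We write $f\prec g$, or $f=O_\prec(g)$, if for every $\e'>0$, w.o.p., $|f|\le N^{\e'}g$ holds simultaneously for all the times, points or intervals concerned. We use the same notation for deterministic quantities. All times are at most $T+2$.

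\subsection{The moving frame}
Step $l$ takes place at the \emph{grid time} $s=l/N$. Let $W(s)$ be the total loading up to and including that step, and put
$$
w(s)=W(s)-vs,\qquad y_i=x_i+w(s).
$$
Loading does not move the $y_i$, and between two steps they receive independent increments of $Z_t-vt$. Let $Q(x,s^-)$ and $Q(x,s)$ be the fractions of sites with $y_i\le x$ just before and just after the yielding. The number of unstable sites is $n(s)=NQ(w(s),s^-)$. At a loading it is almost surely $1$. If $y_*(s)\le w(s)$ is the position of the site that yields, then
\begin{equation}\label{jump}
Q(x,s)-Q(x,s^-)=\frac1N\big(\one_{x\ge1+w(s)}-\one_{x\ge y_*(s)}\big).
\end{equation}

Let $X_t=X_0+Z_t+vt$ be the dual process, and let $\sigma_a=\inf\{t:X_t\le a\}$. A bounded function $F(x,s)$ \emph{evolves freely} if $F(x,s+u)=\E_xF(X_u,s)$ for grid times $s$ and $0\le u<1/N$. Let $j(x,s)$ denote its jump at a grid time $s$. Optional stopping gives
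\begin{equation}\label{rep}
F(x,s)=\E_x\Big[F(X_\sigma,s-\sigma)+\sum_{0\le u<\sigma,\ s-u\text{ grid}}j(X_u,s-u)\Big]
\end{equation}
for every stopping time $\sigma$ such that $F$ is defined at time $s-\sigma$.

Adding to $Z$ independent jumps of size at least $R$, at the total rate $\Lambda=2A/R$, produces a Cauchy process. The density $p_t$ of $Z_t$ is therefore at most $e^{\Lambda t}$ times the Cauchy density. Together with the maximal inequalities of L\'evy and Doob, this gives
\begin{equation}\label{ker}
p_t(z)\le\frac{Ct}{t^2+z^2},\qquad
\PP\big(\sup_{u\le t}|Z_u|>z\big)\le\frac{Ct}z,\qquad
\E\sup_{u\le t}|Z_u|\le Ct\log(2+1/t).
\end{equation}
The same bounds hold for $Z_t\pm vt$. We write $M_t=\sup_{u\le t}Z_u$, for a copy of $Z$ independent of the system.

The characteristic exponent $\Psi$ of $X$ satisfies $1+\mathrm{Re}\,\Psi(k)\asymp1+|k|$ and $|\mathrm{Im}\,\Psi(k)|=v|k|$. Hence $\int\mathrm{Re}\,(1+\Psi)^{-1}=\infty$, and points are polar \cite[Chapter II]{B}.

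\subsection{Boundary behaviour}
Let $X^c$ be the Cauchy process with drift obtained by adding the large jumps to $X$. It is strictly $1$-stable, and $\PP_0(X^c_1<0)=\theta$. We use two known formulas. By Rogozin's formula \cite[Theorem A]{PrS}, its exit position from $(0,\ell)$ has, for $y>\ell$, the density
$$
K(x,y)=\frac{\sin\pi\theta}{\pi}\,\frac{x^\theta(\ell-x)^{1-\theta}}{y^\theta(y-\ell)^{1-\theta}(y-x)} .
$$
By \cite[Theorem VI.20]{B}, its Green function on $(0,\infty)$ is
$$
G(x,y)=c\int_0^{x\wedge y}(x-z)^{\theta-1}(y-z)^{-\theta}\,dz .
$$
Set $\ell_0=\min(R/2,1/8)$.

\begin{lemma}\label{ell}
Let $\ell\le\ell_0$, and let $\sigma$ be the exit time of $X$ from $(0,\ell)$. Suppose that $u=0$ on $(-\infty,0]$ and that $u(x)=\E_x[u(X_\sigma)+\int_0^\sigma f(X_t)dt]$ on $(0,\ell)$. Assume that
$$
B=\sup_{(0,2\ell)}|u|+\ell\int_\ell^\infty\frac{|u(y)|}{(y\wedge1)^2}\,dy+\ell\sup_{(0,\ell)}|f|<\infty .
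$$
Then there is $a$, with $|a|\le CB\ell^{-\theta}$, such that $|u(x)-ax^\theta|\le CBx/\ell$ on $(0,\ell/2)$.
\end{lemma}

\pf A large jump leaves $(0,\ell)$ at once. So the same identity holds for $X^c$, with $f$ replaced by
$$
f_1(x)=f(x)+\Lambda u(x)-\int_{|\xi|>R}u(x+\xi)A\xi^{-2}d\xi,\qquad|f_1|\le CB/\ell .
$$
Put $u_1(x)=\int_0^\ell G(x,y)f_1(y)dy$. By the strong Markov property,
$$
u(x)=u_1(x)+\int_\ell^\infty K(x,y)(u-u_1)(y)\,dy .
$$
We have $\int_0^{2x}G(x,y)dy=Cx$ by scaling. Moreover $G\le C$ for $y<x/2$, and $G(x,y)=c'(x/y)^\theta(1+O(x/y))$ for $y>2x$. Hence $|u_1|\le CB$ everywhere and, for $x<\ell/2$,
$$
u_1(x)=c'x^\theta\int_0^\ell y^{-\theta}f_1(y)\,dy+O(Bx/\ell).
$$
Finally, $K(x,y)=x^\theta K_0(y)(1+O(x/\ell))$ uniformly in $y>\ell$, with $\int_\ell^\infty K_0|u-u_1|\le CB\ell^{-\theta}$. \fin

Taking $\ell=\ell_0$, we get $\PP_x(X_\sigma\ge\ell_0)+\E_x\sigma\le Cx^\theta$. It follows that
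\begin{equation}\label{killed}
\PP_x(X_t\in dy,\ t<\sigma_0)\le Cx^\theta\,dy\qquad\text{for }0<x\le\tfrac12,\ y\ge\tfrac34 .
\end{equation}
Indeed, for $x\ge\ell_0/2$ this follows from \eqref{ker}. For smaller $x$, apply the strong Markov property at $\sigma$. Paths with $X_\sigma\le1/2$ contribute at most $C\PP_x(X_\sigma\ge\ell_0)$ to the density, by \eqref{ker}. On $\{X_\sigma>1/2\}$, the compensation formula bounds the law of $(\sigma,X_\sigma)$ by $C\PP_x(\sigma>u)\,du\,dz$, so these paths contribute at most $C\E_x\sigma$.

\begin{lemma}\label{par}
Let $L\in[1/5,1/3]$, $1/N\le t\le\ell_0$, and $|q(x)|\le t+x$ on $(0,L)$. Put
$$
u(x,t)=\E_x\big[q(X_t);\ X\text{ stays in }(0,L)\text{ up to time }t\big].
$$
Then $u(x,t)=ax^\theta+O_\prec(x)$ on $(0,L)$, for some $a\prec t^{1-\theta}$.
\end{lemma}

\pf By \eqref{ker}, $|u(x,t')|\le x+Ct\log N$ for $t'\in[t/2,t]$. We claim that on this time interval
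$$
|\partial_{t'}^ku|\le C_kt^{-k-1/2}\qquad(k\ge1).
$$
Replace the killing by the potential $p\one_{(0,L)^c}$, with $p>0$. Since $|\mathrm{Im}\,\Psi|\le C(1+\mathrm{Re}\,\Psi)$, the resulting semigroups are analytic on $L^2$, uniformly in $p$. By \eqref{ker}, they map $L^2$ to $L^\infty$ with norm at most $Ct^{-1/2}$. So they satisfy the claim. They converge pointwise to the killed semigroup as $p\to\infty$, because $0$ and $L$ are polar. This proves the claim.

For $x\le t$, the Landau--Kolmogorov inequality on $[t/2,t]$ now gives
$$
t|\partial_tu(x,t)|\le C_k\,t\log N+C_k(t\log N)^{1-1/k}t^{-1/(2k)} .
$$
As $k$ is arbitrary, $\partial_tu\prec1$ on $(0,t)$. Apply Lemma \ref{ell} with $\ell=t$ and $f=-\partial_tu(\cdot,t)$, for which $B\prec t$. This treats $x<t/2$. For $x\ge t/2$, both $u$ and $ax^\theta$ are $O_\prec(x)$. \fin

\subsection{The steady profile}
Let $\Pi$ be the distribution function of the position at which $1+Z_t-vt$ is killed. Thus $\Pi=1$ on $[0,\infty)$.

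\begin{lemma}\label{prof}
\textup{(i)} $P(x)=c_0x^\theta+O(x)$ as $x\to0^+$, with $c_0>0$. Moreover $P(x)\le C+C\log_+(1/|x-1|)$.

\textup{(ii)} $1-\Pi(-d)\asymp d^\theta$ for $0<d\le1$, and $U(X_t)+\int_0^t(\one_{X_u\ge1}-\Pi(X_u))\,du$ is a martingale.

\textup{(iii)} There is $c_1>0$ such that, for small $t$,
$$
\E U(M_t)\le t-c_1t^{1+\theta},\qquad \E U(Z_t)=t+O(t^{1+\theta}).
$$
\end{lemma}

Part (i) implies $U(x)\asymp x^{1+\theta}$ on $(0,1)$. For $|\beta|\le1/10$ and $x\le1/2$, it also implies
\begin{equation}\label{shift}
U(x+\beta)-U(x)=c_0\beta x_+^\theta+O\big(|\beta|^{1+\theta}+|\beta|x_+\big).
\end{equation}
For $x>1/2$, the left side is $O(|\beta|\log(1/|\beta|))$.

\medskip
\pf Write $Y_t=1+Z_t-vt$, and let $\zeta$ be its lifetime.

(i) The killed process has density bounded by \eqref{ker} for $t\le1$, and by $C\PP(\zeta>t-1)$ for $t>1$. Integration in $t$ gives the global bound. By duality, $P$ is the Green function of $X$ on $(0,\infty)$ with pole at $1$. So Lemma \ref{ell} applies with $\ell=\ell_0$ and $f=0$. A path of $X^c$ that exits into $(\ell_0,2\ell_0)$ has made no large jump. Hence $P(x)\ge\int_{\ell_0}^{2\ell_0}K(x,y)P(y)dy\ge cx^\theta$ near $0$.

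(ii) Since $0$ is polar, the compensation formula gives $1-\Pi(-d)=\int P(y)\,\nu((y,y+d))\,dy$. By (i), this is comparable to $d^\theta$. Next, for bounded $f$,
$$
\int_0^\zeta\big(f(Y_u)-f(Y_{u+t})\big)du=\int_0^t\big(f(Y_u)-f(Y_{\zeta+u})\big)du .
$$
Take $f=\one_{(-\infty,x]}$ and expectations. We get $U(x)-\E_xU(X_t)=\E_x\int_0^t(\one_{X_u\ge1}-\Pi(X_u))du$, which is the martingale property.

(iii) Let $M_t'=\sup_{u\le t}(Z_u+vu)\ge M_t$. By symmetry and the Markov property,
$$
\E U(M'_t)=\E\int_0^\zeta\one_{\zeta-u\le t}\,du\le t .
$$
By the scaling of the Cauchy process, the event $\sup_{u\le t}|Z_u|\le vt/4$ has probability at least $c$. On it, $U(M'_t)-U(M_t)\ge U(3vt/4)-U(vt/4)\ge ct^{1+\theta}$. This proves the first bound. Part (ii), with $X_0=0$, and \eqref{ker} give $\E U(Z_t+vt)=t+O(t^{1+\theta})$. The second bound then follows from \eqref{shift}. \fin

\subsection{Fluctuations}
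For a grid time $s_0$, let $F^{s_0}$ be the function that equals $Q(\cdot,s_0)$ at time $s_0$, evolves freely, and has the jumps \eqref{jump} at later grid times.

\begin{lemma}\label{fluct}
Let $s_0<s$ be grid times, and $t=s-s_0$.

\textup{(a)} At every grid time, every interval of length $1/N$ contains $O_\prec(1)$ sites.

\textup{(b)} If $|w|\le1/10$ on $[s_0,s]$, the number of $y_i$ in an interval $J\subset(-1/4,1/4)$ at time $s$ is
$$
O_\prec\Big(1+N|J|\Big(t^2+\int\frac{t}{t^2+\mathrm{dist}(y,J)^2}\,Q(dy,s_0)\Big)\Big).
$$

\textup{(c)} $F^{s_0}(x,s)-Q(x,s)\prec(t/N)^{1/2}$.

\textup{(d)} If $W(s)-W(s_0)\le1/2$ and $0\le\alpha\le n(s)/N$, then
$$
t+\alpha\le\E\,Q\big(w(s)+vt+M_t,\,s_0\big)+Ct^2+O_\prec\big(((t+\alpha)/N)^{1/2}\big),
$$
where the expectation is over $M_t$ only.
\end{lemma}

\pf Regard each yielding as the death of a particle and the birth of a new one. Give every particle its own independent path of increments, continued after its death. By exponential moments, w.o.p.\ all the paths stay in $[-N,N]$. It suffices to treat fixed points, intervals and levels. Uniformity then follows from a union bound on a polynomially fine mesh, using (a) between mesh points.

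(a) Reveal the whole paths in order of birth. The birthplace of a particle is determined by the earlier paths and the uniform choices. An initial particle lies in the interval at time $s$ with probability at most $C(\log N)/N$. One born at time $s'$ does so with conditional probability at most $C/(1+N(s-s'))$. These bounds add up to $O(\log N)$, and Chernoff's bound applies.

(b) Argue in the same way, conditionally on the history up to $s_0$, using \eqref{ker}. Each of the $Nt$ new particles lies in $J$ with conditional probability at most $Ct|J|$.

(c) By telescoping, $Q(x,s)-F^{s_0}(x,s)$ is a sum of martingale differences, one for each site and step. Each has the form $N^{-1}[\Phi(z-\xi)-\E\Phi(z-\xi)]$. Here $z=x-y_i$, $\xi$ is the current increment of the site, and $\Phi$ is the distribution function of its remaining displacement up to time $s$. By \eqref{ker}, $|\Phi(z-\xi)-\Phi(z)|\le C\min(1,|\xi|/|z|)$. So the variance of $\Phi(z-\xi)$ is at most $C/(1+N|z|)$. By (a), these variances add up to $O_\prec(1)$ at each step. The martingale thus has predictable variance $O_\prec(t/N)$ and increments at most $1/N$. Freedman's inequality \cite{Fr} gives (c).

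(d) Consider the $Nt-1$ particles that die strictly between $s_0$ and $s$, and the $n(s)$ particles that are unstable at time $s$. Recall that $W$ is nondecreasing. If such a particle was present at time $s_0$, at position $y$, then its path satisfies
$$
y+\inf_{u\le t}Z_u\le W(s)-vs_0=w(s)+vt .
$$
If it was born later, its path satisfies $\inf_{u\le t}Z_u\le-1/2$. Replace $w(s)+vt$ by a fixed level $a$. Given the history up to $s_0$, the number of paths with these properties is a sum of independent Bernoulli variables, with mean at most $N\E Q(a+M_t,s_0)+CNt^2$. By Bernstein's inequality, if such a sum is at least $k$, then its mean is at least $k-O_\prec(\sqrt k+1)$. Take $k=N(t+\alpha)-1$. \fin

\section{The estimate on the distribution of the sites}
Fix a small $\e\in(0,1/10)$, and put
$$
\gamma=\e/10,\qquad h=N^{-\frac1{1+2\theta}+\e},\qquad m=h^{1+\theta},\qquad\delta=N^{-1/3}.
$$
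Since $\theta<1/2$, we may assume $h\le N^{-1/2}$. We have
\begin{equation}\label{scales}
h^\theta\ge N^{-1/4},\qquad(r/N)^{1/2}\le N^{-5\gamma}h^\theta r\quad\text{for }r\ge h .
\end{equation}
Let $s_*$ be the first grid time at which $n(s)\ge Nm$ or $s\ge T+1$. For $s<s_*$, every $x$ with $Q(x,s^-)>m$ lies above $w(s)$. At such points the last term of \eqref{jump} is exactly $-1/N$.

This makes $Q$ an approximate solution of a parabolic obstacle problem for the half Laplacian with drift, up to the truncation of the jumps. The regularity of exact solutions of such problems is studied in \cite{FR,FRS}. We need a quantitative statement that tolerates errors. We obtain it by improvement of flatness, a standard method for free boundaries (see, for instance, \cite{DS}). We work successively at scale $1$, at the scales between $1$ and $h$, and below $h$.

\subsection{Long range: a Gronwall argument}
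\begin{lemma}\label{macro}
W.o.p., $|w(s)|\le\delta$ and $\sup_x|Q(x,s)-U(x)|\le\delta$ at all grid times $s\le s_*$.
\end{lemma}

\pf Let $\eta=N^{-1/2+\e'}$, with $\e'>0$ so small that $\eta^{1/(1+\theta)}\log N=o(\delta)$. Put $F=F^0$ and $D=F-U$. W.o.p., $|F-Q|\le\eta$ at grid times and $|D(\cdot,0)|\le\eta$. Also $m\le\eta$.

We argue by induction on $s\le s_*$, assuming that $|w|\le\delta$ at all earlier grid times. Set
$$
\bar w=\frac vN+\max_{s'<s}|w(s')|,\qquad I=\frac1N\sum_{s'<s}|w(s')| .
$$
By \eqref{rep} and Lemma \ref{prof}(ii), for a stopping time $\sigma\le s$,
\begin{align*}
D(x,s^-)=\E_xD(X_\sigma,s-\sigma)
&+\E_x\Big[\int_0^\sigma\Pi(X_u)du-\frac1N\sum_{0<u<\sigma}\one_{X_u\ge y_*(s-u)}\Big]\\
&+\E_x\Big[\frac1N\sum_{0<u<\sigma}\one_{X_u\ge1+w(s-u)}-\int_0^\sigma\one_{X_u\ge1}du\Big].
\end{align*}
The sums run over grid times, and $s-\sigma$ is read as $s^-$ if $\sigma=0$.

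For a lower bound, take $\sigma=\sigma_0\wedge s$. The first two terms then add up to at least $-C\eta$. For an upper bound, stop when $F(X_u,s-u)\le3\eta$, or at $u=s$. At the grid times before this, $X_u>w(s-u)$. So the first two terms add up to at most $C\eta$. By Lemma \ref{fluct}(a), $F\le3\eta$ on $(-\infty,-\bar w]$ at all times before $s$. Hence $\sigma\le\sigma_{-\bar w}$ in both cases.

In the third term, replacing the integral by its Riemann sum costs $O(N^{-1}\log^2N)$. Indeed, by \eqref{ker}, the point $1$ separates $X_u$ from $X_{u'}$, $u\le u'\le u+1/N$, with probability at most $C(\log N)/(Nu)$. What remains is at most
$$
\frac1N\sum_{0<u<s}\PP_x\big(|X_u-1|\le|w(s-u)|,\ u<\sigma_{-\bar w}\big).
$$
We bound this by \eqref{killed} if $x\le1/4$, and by \eqref{ker} otherwise. Thus
\begin{equation}\label{gr}
|Q(x,s)-U(x)|\le C\eta+C(x+\bar w)_+^\theta\,I\,\one_{x\le1/4}+C\bar w\log N\,\one_{x>1/4}.
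\end{equation}

Suppose now that $d=|w(s)|$ exceeds both $v/N$ and all earlier values of $|w|$, so that $\bar w\le2d$. We claim that
\begin{equation}\label{gr2}
d^{1+\theta}\le C\eta+Cd^\theta I .
\end{equation}
If $w(s)>0$, there is a loading at time $s$, so $Q(x,s)=0$ for $x<d$. Use \eqref{gr} at $x=\min(d/2,1/4)$. This gives first $d<1/2$, and then \eqref{gr2}.

If $w(s)<0$, then $d\le2\delta$ and $d\le vs$, because $W$ is nondecreasing and nonnegative. Let $t$ be the largest grid time with $vt\le d$. Lemma \ref{fluct}(d), Lemma \ref{prof}(iii), and \eqref{gr} at time $s-t$ give
$$
t\le\E Q(M_t,s-t)+Ct^2+\eta\le t-c_1t^{1+\theta}+C\eta+Cd^\theta I+Cd^2\log N .
$$
Since $t\asymp d$, this is again \eqref{gr2}.

In all cases, therefore, $\max_{s'\le s}|w(s')|\le C\eta^{1/(1+\theta)}+CI$. The discrete Gronwall lemma gives $|w|\le C\eta^{1/(1+\theta)}$. This closes the induction, and \eqref{gr} gives the bound on $Q$. \fin

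\subsection{Medium range: improvement of flatness}
Let $\eta\ge1/N$. We call $F$ an \emph{$\eta$-solution} if it evolves freely, if $F\ge-\eta$, and if at grid times, for $x<1/2$,
$$
0\le F(x,s^-)-F(x,s)\le1/N,\qquad\text{with equality on the right if }F(x,s^-)>\eta .
$$
The next lemma is deterministic.

\begin{lemma}\label{flat}
Let $1/N\le r\le N^{-1/20}$, $0<\omega\le1$ and $|b|\le1/10$. Let $F$ be an $\eta$-solution on $[0,t]$, with $t\le r$. Assume that
$$
F(x,0)-U(x-b)\prec\omega\big(r+(x-b)_+\big),
$$
and that $|F(x,s)-U(x-b)|\le\omega N^{-\gamma}$ for $x-b\ge1/4$ and $0\le s\le t$.

\textup{(i)} For $s\le t$, we have $F(x,s)-U(x-b)\prec\omega(r+(x-b)_+)+\eta$.

\textup{(ii)} Assume also that $t\ge r/2$, $\omega\le r^\theta N^{-\gamma}$ and $\eta\le\omega rN^{-\gamma}$. Then there is $b'$, with $b'-b\prec\omega r^{1-\theta}$, such that
$$
F(x,t)-U(x-b')\prec\omega\big(r'+(x-b')_+\big),\qquad r'=rN^{-\gamma\theta/2}.
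$$
\end{lemma}

\pf Translate so that $b=0$, and put $D=F-U$. Let $\sigma^+$ be the first time at which $X\ge1/4$. By \eqref{ker}, $\PP_x(\sigma^+\le r)\le C(r+x_+)$. Let $\sigma_F$ be the first time $u$ at which $F(X_u,s-u)\le\eta$. For $\sigma\le s\wedge\sigma^+$, \eqref{rep} and Lemma \ref{prof}(ii) give
\begin{align}
D(x,s)&\ge\E_xD(X_\sigma,s-\sigma)-\frac1N&&\text{if }\sigma\le\sigma_0,\label{low}\\
D(x,s)&\le\E_x\Big[D(X_\sigma,s-\sigma)-\int_0^\sigma(1-\Pi(X_u))du\Big]+\frac1N&&\text{if }\sigma\le\sigma_F .\label{up}
\end{align}
The stopped value of $D$ is at least $-\eta$ at $\sigma_0$, and at most $\eta$ at $\sigma_F$. Taking $\sigma$ as large as allowed and using \eqref{ker}, we obtain (i).

For (ii), put $d=rN^{-\gamma/2}$. Then $r'=r^{1-\theta}d^\theta$ and $\omega r\le N^{-\gamma/4}d^{1+\theta}$. By (i), and since $U(x)\ge cx^{1+\theta}$,
\begin{equation}\label{pos}
F>\eta\quad\text{on }[d,1/4]\times[0,t].
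\end{equation}

\emph{Step 1: $F(x,s)\le2\eta$ for $x\le-d$ and $s\ge d$.} With $\omega'=\omega N^{\gamma/8}$, we have $D\le\omega'(r+x_+\wedge1)$ everywhere. Choose a smooth bounded $\psi\ge0$ that vanishes on $(-\infty,-d]$, is at least $r+x_+\wedge1$ on $[-d/2,\infty)$, and satisfies $|\mathcal L\psi|\le C(r/d+\log N)$, where $\mathcal L$ is the generator of $X$. For instance, multiply a smooth truncation of $2r+x$ by a cutoff at scale $d$.

Let $\sigma$ be the least of $\sigma_F$, $d$, and the first time at which $X\ge-d/2$. In each of the three cases,
$$
D(X_\sigma,s-\sigma)\le\eta+\omega'\psi(X_\sigma)+\omega'r\sigma/d .
$$
Before time $\sigma$, we have $1-\Pi(X_u)\ge cd^\theta$. So \eqref{up} and Dynkin's formula give
$$
F(x,s)\le\eta+\frac1N+\big(C\omega'(r/d+\log N)-cd^\theta\big)\E_x\sigma\le2\eta .
$$

\emph{Step 2: $D(x,s)\prec\omega r'$ for $x\le d$ and $s\ge r/4$.} Use \eqref{low} with $\sigma=\sigma_0\wedge\sigma^+\wedge(r/8)$, and \eqref{up} with $\sigma=\sigma_F\wedge\sigma_{-d}\wedge\sigma^+\wedge(r/8)$. By Step 1,
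$$
|D(x,s)|\le3\eta+C\omega rN^{-\gamma}+\E_x\big[|D(X_{r/8},s-r/8)|;\ X\text{ stays in }(-d,1/4)\big].
$$
By (i) and Lemma \ref{par}, the last term is $O_\prec(\omega r^{1-\theta}d^\theta)$.

\emph{Step 3: the new centre.} For $d<x<1/4$, take $\sigma=\sigma_d\wedge\sigma^+\wedge(r/4)$. By \eqref{pos}, both \eqref{low} and \eqref{up} apply. With Step 2, they give
$$
D(x,t)=\E_x\big[D(X_{r/4},t-r/4);\ X\text{ stays in }(d,1/4)\big]+O_\prec(\omega(r'+x)).
$$
By (i) and Lemma \ref{par}, the expectation equals $a(x-d)^\theta+O_\prec(\omega x)$, with $a\prec\omega r^{1-\theta}$. Note that $ad^\theta\prec\omega r'$. Using Step 2 for $x\le d$, we get
$$
D(x,t)=ax_+^\theta+O_\prec(\omega(r'+x_+))\qquad\text{for all }x<1/4 .
$$
Put $b'=-a/c_0$. Then $b'\prec rN^{-\gamma}$, and $|b'|^{1+\theta}\prec\omega r(\omega r^{-\theta})^\theta\le\omega r'$. For $x<1/4$, the conclusion follows from \eqref{shift}. For $x\ge1/4$, it follows from the hypothesis and from $|b'|\log(1/|b'|)\prec\omega$. \fin

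We now iterate this lemma. In Section 4 it will be essential that $m$ appears below on one side only, and with coefficient exactly $1$.

\begin{proposition}\label{sand}
Let $\rho(z)=N^{-\gamma}h^\theta(h+z_+)$. W.o.p., for each grid time $s<s_*$ there is $b(s)$, with $|b(s)|\le h^\theta N^{-1/40}$, such that
$$
-\rho(z)\le Q(b(s)+z,s)-U(z)\le m+\rho(z)\qquad\text{for all }z\in\RR.
$$
\end{proposition}

\pf Put $\omega=h^\theta N^{-2\gamma}$. By \eqref{scales}, $\delta\le\omega N^{-1/20}$. Define $r_0=\min(s,N^{-1/20})$ and $r_{k+1}=r_kN^{-\gamma\theta/2}$, all rounded down to the grid, and put $s_k=s-r_k$. Let $p$ and $q\ge p$ be the first indices with $r_p\le hN^{4\gamma}$ and $r_q\le h$. They are bounded independently of $N$, so we may use $\prec$ at each of the $q$ stages.

We start with
\begin{equation}\label{ind}
Q(x,s_k)-U(x-b_k)\prec\omega\big(\max(r_k,h)+(x-b_k)_+\big),\qquad b_k\prec\omega N^{-1/40},
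\end{equation}
for $k=0$ and $b_0=0$. If $s_0>0$, this follows from Lemma \ref{macro}. If $s_0=0$, it follows from Bernstein's inequality and \eqref{scales}, which give
\begin{equation}\label{init}
Q(x,0)-U(x)\prec(U(x)/N)^{1/2}+1/N\prec\omega(h+x_+).
\end{equation}

Suppose that \eqref{ind} holds for some $k<p$. By Lemma \ref{fluct}(c), $F^{s_k}$ is an $\eta$-solution on $[s_k,s_{k+1}]$, with
$$
\eta=m+N^\gamma(r_k/N)^{1/2}\le2\omega r_kN^{-2\gamma}.
$$
By Lemma \ref{macro}, $|F^{s_k}-U|\le2\delta$, so $|F^{s_k}-U(\cdot-b_k)|\le\omega N^{-\gamma}$. Lemma \ref{flat}(ii) therefore applies. Since $|Q-F^{s_k}|\le\eta\le\omega r_{k+1}$ and $r_k^{1-\theta}\le N^{-1/40}$, we obtain \eqref{ind} for $k+1$.

From time $s_p$ on, we compare $F=F^{s_p}$ with a scheme that always removes the leftmost mass, as in the method of barriers of \cite{CDGP}. Let $\tilde F$ start from $Q(\cdot,s_p)$ and evolve freely. At each later grid time $s'$, set
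$$
\tilde F(x,s')=\big(\tilde F(x,s'^-)-1/N\big)_+\ \text{ for }x<1/2,\qquad
\tilde F(x,s')=F(x,s')\ \text{ for }x\ge1/2 .
$$
Let $e$ be the supremum of $|F-Q|$ over $x$ and over the grid times in $[s_p,s]$. By Lemma \ref{fluct}(c) and \eqref{scales}, $e\le\omega h$. For $x<1/2$, we have
$$
\max\big(F(x,s'^-)-1/N,\,-e\big)\le F(x,s')\le\max\big(F(x,s'^-)-1/N,\,m+e\big).
$$
Free evolution preserves order and constants. Hence, by induction on the grid times,
\begin{equation}\label{cmp}
\tilde F-e\le F\le\tilde F+m+e .
\end{equation}

In particular $|\tilde F-U|\le3\delta$. Moreover, $\tilde F$ is a $(1/N)$-solution. So we may continue to apply Lemma \ref{flat}(ii), now to $\tilde F$, for $p\le k<q$. On $[s_q,s]$ we apply Lemma \ref{flat}(i) with $r=h$. This gives
$$
\tilde F(x,s)-U(x-b_q)\prec\omega\big(h+(x-b_q)_+\big).
$$
Together with \eqref{cmp} and $|F-Q|\le e$, this proves the proposition with $b(s)=b_q$. \fin

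\subsection{Short range: the density near the threshold}
Choose $C_0\ge1$ with $c_1C_0^{1+\theta}\ge2$, and let $t_0$ be the first grid time above $C_0h$. Take grid times $s_0<s\le s_*$, and put
$$
t=s-s_0,\qquad\beta=w(s)+vt-b(s_0).
$$
Suppose that $t\le t_0$ and $\beta\le h$. Insert the upper bound of Proposition \ref{sand} in Lemma \ref{fluct}(d), with $\alpha=\min(n(s)/N,m)$. By \eqref{ker}, $\E\rho(\beta+M_t)\le CmN^{-\gamma}\log N$. By Lemma \ref{prof}(iii) and \eqref{shift},
$$
\E U(\beta+M_t)\le t-c_1t^{1+\theta}+C\beta_+h^\theta+Ch^2\log N .
$$
The fluctuation term is controlled by \eqref{scales}. We conclude that, w.o.p.,
\begin{equation}\label{bal}
\min\big(n(s)/N,\,m\big)+c_1t^{1+\theta}\le m\big(1+N^{-\gamma/2}\big)+C\beta_+h^\theta .
\end{equation}

\begin{lemma}\label{loc}
For grid times $s=l/N<s_*$ and all $x\in\RR$,
$$
Q_l(x)-Q_l(0)-U(x)\prec h^\theta|x|+1/N .
$$
\end{lemma}

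\pf If $s\ge t_0$, put $s_0=s-t_0$ and $b=b(s_0)$. Since $c_1t_0^{1+\theta}\ge2m$, \eqref{bal} excludes $\beta\le0$. Thus $w(s)\ge b-vt_0$. If $s<t_0$, put $s_0=0$ and $b=0$. The same inequality holds, because $W\ge0$.

Apply Lemma \ref{flat}(i) to $F^{s_0}$, with $\omega=h^\theta$, $r=t_0$ and $\eta=2m$. Its initial hypothesis is given by Proposition \ref{sand} or by \eqref{init}. We obtain
$$
Q(x,s')-U(x-b)\prec h^\theta\big(h+(x-b)_+\big)\qquad\text{for }s'\in\{s_0,s\}.
$$
Since $Q(w(s),s)\le m$, this forces $(w(s)-b)_+\prec h$. So $w(s)-b\prec h$, and \eqref{shift} gives
\begin{equation}\label{meso}
Q(w(s)+x,s')-U(x)\prec h^\theta(h+x_+)\qquad\text{for }s'\in\{s_0,s\}.
\end{equation}
Recall that $Q_l(x)=Q(w(s)+x,s)$ and $Q_l(0)\le m$. The lemma follows for $|x|\ge h$.

Now let $J$ be an interval contained in $[w(s)-h,w(s)+h]$. If $s\ge t_0$, then by \eqref{meso} the integral in Lemma \ref{fluct}(b) is
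$$
O_\prec\Big(\sum_{k\ge0}4^{-k}h^{-1}(2^kh)^{1+\theta}\Big)=O_\prec(h^\theta).
$$
So $J$ contains $O_\prec(1+Nh^\theta|J|)$ sites. If $s<t_0$, we repeat the proof of Lemma \ref{fluct}(b) without conditioning. The initial particles are independent, and at time $s$ their density is $\E_xP(X_s)\le C(h+|x|)^\theta$ near $0$. Since $w(s)\prec h$, the same bound holds. This proves the lemma for $|x|\le h$, where $U(x)\le Ch^\theta|x|$. \fin

\section{Bound on the number of unstable sites}
It remains to show that the restriction $s<s_*$ costs nothing.

\begin{lemma}\label{close}
W.o.p., $s_*\ge T+1$, and every avalanche that begins by time $T$ has size at most $Nt_0\le CN^{\varphi+\e}$.
\end{lemma}

\pf Consider an avalanche that begins at a time $s_0<s_*$, and let $s=s_0+t\le s_*$ be one of its later steps. There is no loading in $(s_0,s]$, so $\beta=w(s_0)-b(s_0)$ in \eqref{bal}. At time $s_0$, no site lies below $w(s_0)$. The lower bound of Proposition \ref{sand} therefore gives $U(\beta)\le\rho(\beta)$. Since $\beta=o(1)$, this implies $\beta\le hN^{-\gamma/2}$. For $t\le t_0$, \eqref{bal} becomes
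\begin{equation}\label{bal2}
\min\big(n(s)/N,\,m\big)+c_1t^{1+\theta}\le m\big(1+CN^{-\gamma/2}\big).
\end{equation}
This is impossible for $t=t_0$. Hence, up to time $s_*$, no avalanche has more than $Nt_0$ steps.

Suppose that $n(s_*)\ge Nm$. Then $s_*$ is not a loading time, and it belongs to an avalanche that began at some $s_0=s_*-t$, with $0<t<t_0$. In \eqref{bal2} the two terms $m$ cancel, and we find $t\le hN^{-\gamma/4}$.

We apply Lemma \ref{fluct}(d) once more, with $\alpha=m$. This time we bound $Q(\cdot,s_0)$ by Lemma \ref{loc}, noting that $Q(w(s_0),s_0)=0$. We get
$$
t+m\le\E U(M_t)+Ct^2+O_\prec\big(h^\theta t+(h/N)^{1/2}\big)\le t+o(m),
$$
a contradiction. \fin

\noindent{\sc Proof of Theorem \ref{t1}.} We have $Nm=N^{\varphi/2+(1+\theta)\e}$ and $h^\theta=N^{-\varphi/2+\theta\e}$. Since $\e$ is arbitrarily small, the theorem follows from Lemmas \ref{loc} and \ref{close}. \fin

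\section{Avalanche statistics}
We now compare the number of unstable sites with a random walk, as is done heuristically in \cite{J} for Gaussian kicks. Sites very close to the threshold may cross it many times, so we count them with a smoothed weight. Put $g=1/(Nh^\theta)\le h$. Let $\chi^+$ equal $1$ on $(-\infty,0]$, vanish on $[g,\infty)$, and be affine in between. Set $\chi^-(x)=\chi^+(x+g)$ and $V^\pm=\sum_i\chi^\pm(x_i)$. Then
$$
V^-\le\#\{i:x_i\le0\}\le V^+ .
$$

\subsection{The effect of one step}
Call step $l$ \emph{good} if, for all $x$,
$$
|Q_l(x)-Q_l(0)-U(x)|\le N^{\e/2}(h^\theta|x|+1/N).
$$
This is decided before the kicks of that step. By Lemmas \ref{loc} and \ref{close}, w.o.p.\ all steps before time $T+1$ are good. Let $\Delta^\pm$ be the change in $V^\pm$ caused by the kicks, and put $\kappa=h^\theta N^\e$.

\begin{lemma}\label{step}
There are $c_2,C_2,\lambda_0>0$ such that, at a good step and conditionally on the past,
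$$
c_2\lambda^2\le\log\E e^{-\lambda(\Delta^\pm-1)}\le C_2\lambda^2\qquad\text{for }\kappa\le\lambda\le\lambda_0 .
$$
\end{lemma}

\pf Let $\chi=\chi^\pm$. For a fixed displacement $\xi$, we claim that
\begin{equation}\label{disp}
\sum_i\big(\chi(x_i+\xi)-\chi(x_i)\big)=NU(-\xi)+O\big(N^{1+\e/2}h^\theta|\xi|\big).
\end{equation}
The left side is the average of $N(Q_l(a-\xi)-Q_l(a))$ over $a\in[0,g]$, or over $a\in[-g,0]$. For $|\xi|\ge g$, the claim thus follows from goodness and \eqref{shift}. For $|\xi|<g$, only the $O(N^{\e/2})$ sites in $[-2g,2g]$ contribute, each by at most $|\xi|/g$. Since also $U(-\xi)\le Ch^\theta|\xi|$, the claim holds there too.

Write $\Delta^\pm=\sum_i\Delta_i$, where the $\Delta_i=\chi(x_i+\xi_i)-\chi(x_i)$ are independent and bounded by $1$. All the terms on the left of \eqref{disp} have the same sign. Integrate \eqref{disp} against the law of $Z_{1/N}$. By Lemma \ref{prof}(iii) and \eqref{ker},
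$$
\sum_i\E\Delta_i=1+o(\kappa),\qquad\sum_i\E|\Delta_i|=1+o(\kappa).
$$
At least $cN$ sites lie in $(\ell_0/2,\ell_0)$. For each of them, $\Delta_i=1$ with probability at least $c/N$, and $\Delta_i=0$ with probability at least $1/2$. Hence $c\le\mathrm{Var}\,\Delta^\pm\le2$. The lemma now follows from the expansion
$$
\log\E e^{-\lambda(\Delta^\pm-1)}=o(\kappa)\lambda+\tfrac12\lambda^2\,\mathrm{Var}\,\Delta^\pm+O(\lambda^3).
$$
\fin

\subsection{Distribution of the sizes}
\noindent{\sc Proof of Theorem \ref{t2}.} To use optional stopping, we modify the process from the first step that is not good, or from time $T+1$ if that comes first. From then on we keep only the number of unstable sites, and let both $V^\pm$ equal it. The kicks add to it an independent Poisson variable $\Delta^+=\Delta^-$ of mean $1$. Yielding lowers it by $1$, and loading raises it from $0$ to $1$. Lemma \ref{step} then holds at every step. By Lemma \ref{close}, w.o.p.\ no avalanche begun by time $T$ is affected.

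\emph{One avalanche.} Condition on the history up to the loading that starts it. Let $S$ be its size, and let $\Sigma^\pm_j$ be the sum of $\Delta^\pm-1$ over its first $j$ steps. Just after the loading, $V^+\le N^\e$. Each yielding lowers $V^+$ by exactly $1$ and $V^-$ by at most $1$, and after the first yielding $V^-=0$. So after $j\le S$ steps,
$$
0\le V^+\le N^\e+\Sigma_j^+,\qquad V^-\ge1+\Sigma_j^- .
$$
After $S$ steps no site is unstable, so $\Sigma_S^-\le-1$.

Let $\kappa\le\lambda\le\lambda_0$. By Lemma \ref{step}, up to time $S$, $\exp(-\lambda\Sigma_j^+-c_2\lambda^2j)$ is a bounded submartingale and $\exp(-\lambda\Sigma_j^--C_2\lambda^2j)$ is a positive supermartingale. Therefore
$$
\E e^{-c_2\lambda^2S}\ge e^{-\lambda N^\e},\qquad\E e^{-C_2\lambda^2S}\le e^{-\lambda}.
$$
It follows that
\begin{equation}\label{lap}
c\sqrt z\le\E\big(1-e^{-zS}\big)\le CN^\e\sqrt z\qquad\text{for }C\kappa^2\le z\le c .
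\end{equation}

Put $k_1=N^{\varphi-5\e}$, so that $N^{2\e}\kappa^2k_1\to0$. Let $1\le k\le k_1$. Taking $z=c/k$ in \eqref{lap} gives $\PP(S\ge k)\le CN^\e k^{-1/2}$. Hence $\E\min(S,k)\le CN^\e\sqrt k$, and
$$
c\sqrt z\le CzN^\e\sqrt k+\PP(S\ge k).
$$
Now take $\sqrt z=c'N^{-\e}k^{-1/2}$, with $c'$ small. We conclude that, conditionally on the past,
\begin{equation}\label{tail}
cN^{-\e}k^{-1/2}\le\PP(S\ge k)\le CN^\e k^{-1/2}\qquad\text{for }1\le k\le k_1 .
\end{equation}

\emph{Counting.} Let $S_1,S_2,\dots$ be the successive sizes, and put $J_\pm=N^{1-\varphi/2\pm5\e}$. Since $\varphi<1/2$, the quantity $J_-N^{-\e}k_1^{-1/2}$ is a positive power of $N$. By \eqref{tail} and Chernoff's bound, w.o.p.,
\begin{equation}\label{count}
cN^{-\e}J_\pm k^{-1/2}\le\#\{j\le J_\pm:S_j\ge k\}\le CN^\e J_\pm k^{-1/2}\qquad\text{for }k\le k_1 .
\end{equation}
With $k_2=Nt_0\le CN^{\varphi+\e}$, this implies
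$$
\sum_{j\le J_+}S_j\ge cN^{-\e}J_+k_1^{1/2}\gg N,\qquad
\sum_{j\le J_-}\min(S_j,k_2)\le CN^\e J_-k_2k_1^{-1/2}\ll N .
$$
By Lemma \ref{close}, the avalanches begun by time $T$ have size at most $k_2$. This is the second assertion of the theorem. With the last display, it also shows that $J_-\le\mathcal N(1)\le J_+$. The first assertion then follows from \eqref{count}, since $\e$ is arbitrarily small.

Finally, by Lemma \ref{macro}, the total loading up to time $T$ is $vT+o(1)$. The average of $x_{\min}$ is therefore $(vT+o(1))/\mathcal N(1)$. Since $1-\varphi/2=(1+\theta)/(1+2\theta)$, this gives the third assertion. \fin

\end{document}
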